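\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the volume and the automorphism group of foliations]{On the volume and the automorphism group of foliations of general type}
\author{Claude}
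\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the volume of a holomorphic foliation, of any dimension and rank and with arbitrary singularities, is lower semicontinuous in families for the Zariski topology. It follows that the volumes of birationally bounded foliations satisfy the descending chain condition. It also follows that, for a foliation $\F$ of general type on an $n$-dimensional variety with a very ample divisor $H$, the order of the group of birational automorphisms is bounded in terms of $n$, $H^n$ and $K_{\F}H^{n-1}$.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of A. Hurwitz, a curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. A bound for surfaces of general type was found by A. Andreotti in \cite{A}. In arbitrary dimension, C. Hacon, J. McKernan and C. Xu proved in \cite{HMX} that
$$
|\Bir(X)|\le c_n\vol(K_X)
$$
for every smooth projective $n$-fold of general type. Their argument has two halves. One is birational boundedness. The other is the descending chain condition (DCC) for volumes in a birationally bounded set, and it rests on the behavior of the volume in families.

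For foliations of general type on surfaces, J. V. Pereira and P. F. S\'anchez proved in \cite{PS} that the group $\Bir(\F)$ of birational maps preserving $\F$ is finite. M. Corr\^ea and T. Fassarella asked in \cite{CF} for a bound on its order, and gave one in terms of $K_{\F}^2$ and $K_{\F}K_X$ when $K_{\F}$ is ample. Further bounds, again on surfaces, appear in \cite{CM,SS,X}. In higher dimension, finiteness was proved in \cite{LPRT} under a hypothesis on the singularities. Behind these problems lies the question, due to Pereira, of whether the volumes of foliations of given dimension satisfy the DCC, see \cite{HL,Ca}. A positive answer is known for algebraically integrable foliations whose leaves have fixed volume \cite{HJLL} or which are birationally bounded together with their leaves \cite{Fa}, and for log canonical foliations of rank one on log homogeneous varieties \cite{ST}. These three results also allow a boundary divisor.

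In the present paper we establish the second half of the Hacon--McKernan--Xu argument, without boundary, for all foliations. There is no restriction on the dimension, the rank, the leaves or the singularities. Our main result, Theorem \ref{semicontinuity}, says that in any algebraic family of foliations the sets
$$
\{t\in T\;;\;\vol(\F_t)\le v\}
$$
are Zariski closed. In particular, being of general type is an open condition. The volume is not a constructible function, since resonances make it drop on a Zariski dense set of parameters (Example \ref{example}). So the statement cannot be obtained by resolving singularities in the family and applying an invariance theorem, such as those of \cite{Br1,CaF} for surfaces.

We deduce that the volumes of birationally bounded foliations satisfy the DCC (Corollary \ref{dcc}). We then answer the question of Corr\^ea and Fassarella in every dimension and rank. By Theorem \ref{bound}, if $\F$ is a foliation of general type on a normal projective $n$-fold with a very ample divisor $H$, then
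$$
|\Bir(\F)|\le f(n,H^n,K_{\F}H^{n-1}).
$$
For instance, on $\PP^n$ the order is bounded in terms of $n$ and the degree of $\F$. The function $f$ is not effective, and we do not settle Pereira's question without the boundedness hypothesis.

The proofs use no vanishing theorem, no minimal model program and no resolution of foliation singularities. We show that, up to a small twist, almost all of the volume is accounted for by iterated Wronskians of linear forms. These make sense on every member of a family and are regular on every birational model. Wronskians along a foliation are familiar from the theory of extactic divisors, see \cite{P1,Et}. The idea of making an ample twist negligible by iteration is that of Y.-T. Siu \cite{Si}.

This paper is organized as follows. In Section \ref{Foliations} we define the volume and prove that $\Bir(\F)$ is finite when the volume is positive. In Section \ref{Forms} we approximate pluricanonical forms, first by forms which are regular at all valuations, and then by Wronskians. The main results are proved in Section \ref{Main}.

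\section{Foliations of General Type}\label{Foliations}

\subsection{Basic Definitions}
Let $X$ be an irreducible complex projective variety of dimension $n$, with function field $K$. A \textbf{model} is a smooth projective variety birational to $X$. A \textbf{foliation} of rank $r\ge1$ is an $r$-dimensional $K$-subspace $\F\subset\Der_{\C}(K)$ closed under the Lie bracket. On each model it defines a saturated subsheaf $T_{\F}$ of the tangent sheaf, and $K_{\F}=(\det T_{\F})^*$ is its \textbf{canonical bundle}.

Put $\omega=\wedge^r\F^*$, a $K$-vector space of dimension one, and write $\omega^b$ for its tensor powers. For $f=(f_1,\dots,f_r)\in K^r$, let $\dd f\in\omega$ be the restriction of $\dd f_1\wedge\dots\wedge\dd f_r$ to $\F$. We call $f$ a \textbf{frame} if $\dd f\ne0$. A frame determines a basis $\partial_1,\dots,\partial_r$ of $\F$ with $\partial_if_j=\delta_{ij}$. The $\partial_i$ commute, because their brackets lie in $\F$ and kill every $f_j$.

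By a \textbf{valuation} we mean a Krull valuation $\nu$ of $K$, of any rank, trivial on the constants. Its ring is denoted by $\OO_\nu$. It is \textbf{divisorial} if it is equivalent to $\ord_E$ for a prime divisor $E$ on a model. At the generic point of $E$ the sheaf $T_{\F}$ is a direct summand of the tangent sheaf. Hence the stalk of $K_{\F}$ there is the $\OO_E$-module spanned by the $\dd f$ with $f\in\OO_E^r$.

Fix a finite dimensional $\C$-subspace $L\subset K$ which contains $1$ and generates the field $K$. It defines a birational map onto a subvariety of a projective space, whose hyperplane class we denote by $H$. A \textbf{form of type $(a,b)$}, where $a,b\ge0$ are integers, is an element of $\omega^b$ regarded as a rational section of $aH+bK_{\F}$. Types add under multiplication, and the elements of $L$ have type $(1,0)$. Such a form $\sigma$ is \textbf{regular at $\nu$} if
\begin{equation}\label{regular}
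\sigma\in\OO_\nu\, x^a(\dd f)^b\qquad\text{for some $x\in L\setminus\{0\}$ and some frame $f\in\OO_\nu^r$}.
\end{equation}
Since the submodules of $K$ over $\OO_\nu$ are totally ordered, a single pair $(x,f)$ serves for any finite set of forms regular at $\nu$. So regularity is preserved by products and by sums of forms of the same type.

Let $R_m$ be the space of forms of type $(0,m)$ which are regular at every divisorial valuation, that is, which are sections of $mK_{\F}$ on every model. The \textbf{volume} of $\F$ is the birational invariant
$$
\vol(\F)=\limsup_{m\to\infty}\frac{n!\,\dim R_m}{m^n},
$$
and $\F$ is of \textbf{general type} if $\vol(\F)>0$. If $X$ is normal and $\F$ has canonical singularities on $X$, then $R_m=H^0(X,mK_{\F})$ by the definition of these singularities, so $\vol(\F)=\vol(K_{\F})$. In particular, on surfaces we recover the usual notions, which are defined on a reduced model.

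\subsection{Linear Systems}
Let $V\ne0$ be a finite dimensional $\C$-subspace of $\omega^b$. On a suitable model $X'$ it generates an invertible sheaf $M_V$, and we say that $V$ is \textbf{free} on $X'$. We set
$$
\deg V=M_V^n,\qquad \overline V=H^0(X',M_V)=\bigcap_\nu\OO_\nu V,
$$
and $\deg 0=0$. Products $UV$ and powers $V^j$ denote linear spans. We have $\deg V^j=j^n\deg V$, the inclusion $U\subset\overline V$ implies $\deg U\le\deg V$, and
\begin{equation}\label{RR}
\dim\overline{V^j}=\deg V\cdot j^n/n!+O(j^{n-1}).
\end{equation}

We use three known facts. The first is Fujita approximation for graded linear series \cite{KK}: if $S=\bigoplus S_j$ is a graded subalgebra of the section ring of a line bundle on a model, then
\begin{equation}\label{Fujita}
\sup_j\frac{\deg S_j}{j^n}\ \ge\ \limsup_{j\to\infty}\frac{n!\,\dim S_j}{j^n}.
\end{equation}
The other two are the inequalities of Siu and of Khovanskii--Teissier \cite[Sections 2.2 and 1.6]{La}. If $M$ and $H$ are nef, $H^n\ge1$, $c\ge0$ and $1\le i\le n$, then
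\begin{equation}\label{Siu}
\vol(M-cH)\ge M^n-nc\,M^{n-1}H,\qquad M^iH^{n-i}\le(MH^{n-1})^i.
\end{equation}
The number $K_{\F}H^{n-1}$ is computed on any model where $L$ is free. It does not depend on this model, by the projection formula.

\begin{lemma}\label{untwist}
Suppose that $H^n\le d$ and $K_{\F}H^{n-1}\le d$. Let $V\neq0$ be a space of forms of type $(a,b)$, with $b\ge1$ and $a\le b$, regular at every divisorial valuation. Then $M_VH^{n-1}\le(a+b)d$ and
$$
\vol(\F)\ \ge\ \frac{\deg V}{b^n}-n(2d)^{n}\,\frac ab .
$$
\end{lemma}

\begin{proof}
Work on a model where $V$ and $L$ are free. The sheaf $M_V-aH$ is locally generated by $s/x^a$, where $s\in V$ and $x\in L$ are local generators. At a divisorial valuation centered in such an open set, $x$ has minimal value in $L$. So $s/x^a$ is regular there as a form of type $(0,b)$. Thus $M_V-aH$ is a subsheaf of $bK_{\F}$, which gives the first assertion, and $H^0(j(M_V-aH))\subset R_{jb}$ for all $j$. Now apply \eqref{Siu}.
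\end{proof}

\subsection{Finiteness of the Automorphism Group}
The following extends the finiteness theorems of \cite{PS,LPRT} to arbitrary singularities, by the same method.

\begin{proposition}\label{finite}
If $\F$ is of general type then $\Bir(\F)$ is finite.
\end{proposition}

\begin{proof}
By \eqref{Fujita} some $R_l$ has positive degree. Since $\overline{R_l^j}\subset R_{jl}$, some $R_m$ defines a birational map onto a projective variety $X_m$. The group $\Bir(\F)$ acts linearly on $R_m$. This identifies it with the linear algebraic group of projective transformations preserving $X_m$ and its foliation.

If this group is infinite, it contains an additive or a multiplicative one-parameter subgroup. By Rosenlicht's theorem $K=K'(z)$, where $K'$ is the field of invariants of the subgroup, which acts on $z$ by translations or by homotheties. An invariant basis of $\Der_{\C}(K)$ is formed by $\partial_z$, respectively $z\partial_z$, together with a basis of $\Der_{\C}(K')$ extended so as to kill $z$. With respect to it, $\F$ has a unique reduced echelon basis $\xi_1,\dots,\xi_r$. By uniqueness, its coefficients lie in $K'$.

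So the $\xi_i$ preserve $K'[z]$ and $K'[1/z]$. Hence they preserve the local rings of the closed points of $\PP^1_{K'}$, which are divisorial valuation rings of $K$. For $s\in R_m$, the value of $s$ on $(\xi_1\wedge\dots\wedge\xi_r)^{\otimes m}$ has therefore no pole on $\PP^1_{K'}$, and lies in $K'$. Then all quotients of elements of $R_m$ lie in $K'$, contradicting the choice of $m$.
\end{proof}

\begin{example}\label{example}
Let $\F_t$ be the foliation of $\PP^2$ defined by
$$
\frac{\dd x}{x}-t\,\frac{\dd y}{y}+\sqrt{-1}\,\frac{\dd(1+x+y)}{1+x+y}.
$$
Take $t>0$, $t\ne1$. Then $K_{\F_t}=\OO(1)$ and there are seven singular points. Five of them have a non-real quotient of eigenvalues, and one is a Morse point. The last one is the origin. If $t$ is irrational it is reduced, and $\vol(\F_t)=1$. If $t=p/q$ in lowest terms, the blow-up of the origin with weights $(p,q)$ has canonical singularities and canonical class $H-E$, where $E$ is the exceptional divisor. Hence $\vol(\F_t)=1-1/(pq)$. So the volume takes infinitely many values in this family.
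\end{example}

\section{Regular Forms and Wronskians}\label{Forms}

\subsection{A Schwarz Lemma}
A form in $R_m$ need not be regular at non-divisorial valuations. For example, it may have a pole along a formal separatrix. Our first goal is to show that the extra conditions cost no volume. The next lemma is a non-archimedean counterpart of the Schwarz lemma for the leafwise Poincar\'e metric, see \cite{Br2}. It says that a pluricanonical form is small where the leaves contain large polydiscs. This lemma and Lemma \ref{negligible} hold over any algebraically closed field $\Bbbk$ of characteristic zero.

\begin{lemma}\label{Schwarz}
Let $f$ be a frame with derivations $\partial_1,\dots,\partial_r$, let $Y$ be a finite set of generators of the field $K$, and let $E$ be a prime divisor on a model. Suppose that $c\in\mathbb Q$ satisfies
$$
\ord_E(\partial^\alpha y)\ge-c|\alpha|\qquad\text{for all $y\in Y$ and $|\alpha|\ge1$}.
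$$
Then $\ord_E\big(s/(\dd f)^m\big)\ge-mrc$ for every $s\in R_m$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_{n-1}\in\OO_E$ with algebraically independent residues, and a uniformizer $g_n$. The completion of $\OO_E$ is $\Bbbk'[[g_n]]$, with $\Bbbk'$ finite over $\Bbbk(g_1,\dots,g_{n-1})$. Choose $q\ge1$ with $qc\in\mathbb Z$ and put $u=g_n^{1/q}$, so that $K\subset\Bbbk'((u))$. In new variables $z=(z_1,\dots,z_r)$, Taylor's formula gives a ring homomorphism
$$
\Phi:K\longrightarrow\Bbbk'((u))[[z]],\qquad \Phi(g)=\sum_\alpha\frac{\partial^\alpha g}{\alpha!}\,u^{qc|\alpha|}z^\alpha .
$$
It satisfies $\partial_{z_i}\Phi(g)=u^{qc}\Phi(\partial_ig)$. Let $A=\Bbbk'[[u,z]]$. By hypothesis $\Phi(Y)\subset A[1/u]$, so $\Phi(K)$ lies in the fraction field of $A$. Let $\mathfrak p$ be a height one prime of $A$, and let $\nu=\ord_{\mathfrak p}\circ\,\Phi$.

We claim that $\nu$ is trivial or divisorial. The derivations $D_i=\partial/\partial g_i$ of $\Bbbk'$, for $i<n$, act on $A$ through the coefficients, and so does $D_n=\partial/\partial u$. They define a $\Phi$-linear map $\Theta$ on rational $n$-forms by
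$$
\Theta(h\,\dd h_1\wedge\dots\wedge\dd h_n)=\Phi(h)\det\big(D_i\Phi(h_j)\big).
$$
This map is non-zero, because $\Theta(\dd g_1\wedge\dots\wedge\dd g_n)$ equals $qu^{q-1}$ at $z=0$. On a model, let $\Omega$ be a generator of the canonical sheaf at the center of $\nu$. Then $\Theta(\Omega)$ is a non-zero element of $A_{\mathfrak p}$, since the $D_i$ preserve $A_{\mathfrak p}$. Suppose that the center has codimension $e\ge2$, and blow it up at its generic point. Then $\Omega=h^{e-1}\Omega'$, where $\Omega'$ is a generator at the new center and $\nu(h)>0$. So the non-negative integer $\ord_{\mathfrak p}\Theta(\Omega)$ drops. After finitely many steps the center has codimension at most one, which proves the claim.

Consequently $s=h\,(\dd f')^m$ with $h\in\OO_\nu$ and $f'\in\OO_\nu^r$. Since $\dd f'/\dd f=\det(\partial_if'_j)$, we get
$$
u^{qcrm}\,\Phi\big(s/(\dd f)^m\big)=\Phi(h)\det\big(\partial_{z_i}\Phi(f'_j)\big)^m\in A_{\mathfrak p}.
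$$
This holds for every $\mathfrak p$ and $A$ is normal, so the left side lies in $A$. Setting $z=0$ gives the lemma.
\end{proof}

\subsection{Forms Regular at All Valuations}
Fix a non-zero subspace $V\subset R_m$. Let $\iota=(f,Y)$ be a pair as in Lemma \ref{Schwarz}. For $i\ge1$, let $G_{\iota,i}\subset\omega^i$ be the span of the forms
$$
(\partial^\alpha y)^r(\dd f)^i,\qquad y\in Y,\quad|\alpha|=i .
$$
Note that $G_{\iota,1}\ne0$. For $k\ge1$ put
$$
U_{\iota,k}=\sum_{i=1}^kG_{\iota,i}^{\,mk!/i}\ \subset\ \omega^{mk!}.
$$

\begin{lemma}\label{negligible}
For every $\iota$ and every $\eta>0$ there is $k$ with the following property. For all large multiples $j$ of $k!$, the subspace $\overline{V^j}\cap\overline{U_{\iota,k}^{\,j/k!}}$ has codimension at most $\eta j^n/n!$ in $\overline{V^j}$.
\end{lemma}

\begin{proof}
We drop the index $\iota$. Dividing by powers of $\dd f$, we regard all our spaces as subspaces of $K$. For such a subspace $U$, let $\ord_E(U)$ be the least order of its elements. Let $D(U)=-\sum_E\ord_E(U)E$, taken on a model where $U$ is free. This divisor represents $M_U$ and is compatible with pull-back. Consider the nef $\mathbb Q$-divisors
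$$
P_k=\frac{D(U_k)}{mk!},\qquad Q_k=\frac{D(U_k+V^{k!})}{mk!}.
$$
Their coefficients along a divisorial valuation are
$$
\ord_EP_k=\max_{y\in Y,\ 1\le|\alpha|\le k}\frac{-r\ord_E(\partial^\alpha y)}{|\alpha|},\qquad
\ord_EQ_k=\max\Big(\ord_EP_k,\,-\frac{\ord_E(V)}{m}\Big).
$$
So $P_k$ and $Q_k$ increase with $k$, and $P_k\le Q_k$. Lemma \ref{Schwarz} says that
\begin{equation}\label{pointwise}
\lim_k\ord_EP_k\ge\ord_EQ_l\qquad\text{for all $E$ and $l$}.
\end{equation}
There is a finitely generated subalgebra of $K$ which contains $Y$ and $V$ and is stable under the $\partial_i$. The degree of $\partial^\alpha y$ as a polynomial in its generators grows at most linearly with $|\alpha|$. Hence the numbers $Q_k^n$ are bounded.

We now use monotone convergence of intersection numbers, in the spirit of \cite{BFJ}. Let $N$ be a product of $n-1$ nef classes on a model $X'$ on which $Q_l$ is defined. By the projection formula,
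$$
P_kN=\sum_{E\subset X'}(\ord_EP_k)\,EN,
$$
and $EN\ge0$ for all $E$. So \eqref{pointwise} gives $\lim_kP_kN\ge Q_lN$. Applying this to the $n$ factors of $Q_l^n$ one after the other, we find
$$
Q_l^n\le\sup_{k_1,\dots,k_n}P_{k_1}\cdots P_{k_n}=\lim_kP_k^n .
$$
It follows that $Q_k^n-P_k^n\to0$.

Both $\overline{V^j}$ and $\overline{U_k^{\,j/k!}}$ lie in $\overline{(U_k+V^{k!})^{j/k!}}$. By \eqref{RR}, the second has codimension $(Q_k^n-P_k^n)(mj)^n/n!+O(j^{n-1})$ in this space. So any large $k$ will do.
\end{proof}

\begin{proposition}\label{approximation}
Let $0\le v<\vol(\F)$ and $\varepsilon>0$. There is a finite dimensional space $V'$ of forms of some type $(a,b)$, regular at every valuation, such that $b\ge1$, $a\le\varepsilon b$ and $\deg V'>vb^n$.
\end{proposition}

\begin{proof}
By \eqref{Fujita} there are $m$ and $\eta>0$ such that $V=R_m$ satisfies $\deg V>vm^n+\eta$. Choose a countable algebraically closed field $\Bbbk\subset\C$ over which $X$, $L$, $\F$ and $V$ are defined. Degrees do not depend on the ground field, and $V$ is regular at the divisorial valuations of $\Bbbk(X)$. A form regular at all valuations of $\Bbbk(X)$ is regular at all valuations of $\C(X)$. So we may work over $\Bbbk$, and then there are only countably many pairs $\iota$.

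For $x$ in a basis of $L$, the algebra $\Bbbk[L/x]$ has fraction field $K$ and contains a frame. Every $\OO_\nu$ contains one of these algebras. Clearing denominators in each of them, we find $h\ge1$ and a non-zero $e\in L^h$ such that the space $eV$, of type $(h,m)$, is regular at every valuation. Fix an integer $q\ge h/\varepsilon$.

For a valuation $\nu$ put $\gamma=\nu(e/x^h)\ge0$, where $x\in L$ has minimal value. Say that $\sigma\in\omega^b$ is \emph{almost regular} at $\nu$ if
$$
\nu\big(\sigma/(\dd f)^b\big)\ge-\frac{b\gamma}{mq}\qquad\text{for some frame }f\in\OO_\nu^r .
$$
Here and below we compute in the divisible hull of the value group. The condition means that $e^b\sigma^{mq}$, of type $(hb,mqb)$, is regular at $\nu$. The almost regular forms make up a graded $\OO_\nu$-algebra.

\smallskip
\emph{Claim. If $V$ is not regular at $\nu$, there is $\iota$ such that all the $G_{\iota,i}$ are almost regular at $\nu$.}
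\smallskip

Let $s\in V$ generate $\OO_\nu V$. For a frame $f\in\OO_\nu^r$ put $\mu(f)=\frac1m\nu((\dd f)^m/s)$. Then $\mu(f)>0$ for all $f$, and $\mu(f)\le\gamma/m$ for some $f$. Put $\delta=\gamma/(2rmq)$. Starting from this frame, $\mu$ can be lowered by more than $\delta$ only finitely many times. So there is a frame $f\in\OO_\nu^r$ with $\mu(f')\ge\mu(f)-\delta$ for all frames $f'\in\OO_\nu^r$. If $f'$ is obtained from $f$ by replacing $f_i$ with $g\in\OO_\nu$, then $\dd f'=(\partial_ig)\,\dd f$. Therefore $\nu(\partial_ig)\ge-\delta$.

Let $I$ be the $\OO_\nu$-module spanned by all these $\partial_ig$. It contains $1$, and $\nu\ge-\delta$ on $I$. Every element of $I^j$ can be written as $w^jg$ with $g\in\OO_\nu$, $w\in I$ and $\nu(w)\le0$. Since $\partial_iw=-w^2\partial_i(1/w)\in I^3$, we have $\partial_i(I^j)\subset I^{j+2}$. Hence
$$
\nu\big((\partial^\alpha g)^r\big)\ge-2r|\alpha|\delta=-\frac{|\alpha|\gamma}{mq}\qquad\text{for all }g\in\OO_\nu .
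$$
Taking for $Y$ a finite set of generators of $K$ contained in $\OO_\nu$, we obtain the claim.

\smallskip
Choose numbers $\eta_\iota>0$ with $\sum_\iota\eta_\iota\le\eta$. Let $k_\iota$ be given by Lemma \ref{negligible} for $\iota$ and $\eta_\iota$, and put $U_\iota=U_{\iota,k_\iota}$. The set of all valuations is quasi-compact for the topology generated by the sets $\{\nu\,;\,g\in\OO_\nu\}$, see \cite[Chapter VI, \S17]{ZS}. By \eqref{regular}, regularity and almost regularity of a given form are open conditions. So by the claim there is a finite set $\Lambda$ of indices such that, at each $\nu$, either $V$ or some $U_\iota$ with $\iota\in\Lambda$ is almost regular.

For $j$ divisible by $q$ and by all the $k_\iota!$ with $\iota\in\Lambda$, put
$$
S_j=\overline{V^j}\cap\bigcap_{\iota\in\Lambda}\overline{U_\iota^{\,j/k_\iota!}} .
$$
These spaces form a graded algebra, and their elements are almost regular at every valuation. Moreover $\dim S_j\ge(\deg V-\eta-o(1))j^n/n!$. By \eqref{Fujita} we have $\deg S_j>v(mj)^n$ for some $j$. The space $V'=e^{j/q}S_j$, of type $(hj/q,mj)$, has the required properties.
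\end{proof}

\subsection{Wronskians}
For $k\ge1$ put
$$
B=\binom{k+r}{r},\qquad w=\binom{k+r}{r+1}=\frac{kB}{r+1}.
$$
Let $\sigma_1,\dots,\sigma_B$ be forms of type $(a,b)$. Choose a non-zero $\tau\in\omega^b$ and a basis $\xi_1,\dots,\xi_r$ of $\F$, and let $\theta\in\omega$ be dual to $\xi_1\wedge\dots\wedge\xi_r$. Write $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_r^{\alpha_r}$. The \textbf{Wronskian of order $k$} is the form of type $(Ba,Bb+w)$ given by
\begin{equation}\label{Wronskian}
\Wr(\sigma_1,\dots,\sigma_B)=\det\big(\xi^\alpha(\sigma_j/\tau)\big)_{|\alpha|\le k,\ j\le B}\ \tau^B\theta^w .
\end{equation}

\begin{lemma}\label{properties}
The Wronskian does not depend on $\tau$ or on the $\xi_i$. If the $\sigma_j$ are regular at a divisorial valuation, so is their Wronskian. If $f$ is a frame and $\sigma\ne0$, the Wronskian of the forms $\sigma f^\alpha$, $|\alpha|\le k$, is a non-zero constant times $\sigma^B(\dd f)^w$.
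\end{lemma}

\begin{proof}
Since $\F$ is closed under brackets, a product of $i$ elements of $\F$ is a $K$-linear combination of the operators $\xi^\alpha$ with $|\alpha|\le i$. Modulo those with $|\alpha|<i$, it is symmetric and $K$-multilinear in its factors. So a change of basis $g$ multiplies the matrix in \eqref{Wronskian} by a block triangular matrix with diagonal blocks $\mathrm{Sym}^ig$, $0\le i\le k$. Its determinant is $(\det g)^w$, which cancels the change of $\theta^w$. Likewise, dividing $\tau$ by $h\in K$ multiplies the matrix by a triangular one with diagonal entries $h$.

For the second assertion, take for the $\xi_i$ a basis of $T_{\F}$ at the generic point of the divisor, and for $\tau$ a generator of $aH+bK_{\F}$ there. For the third, take $\xi_i=\partial_i$ and $\tau=\sigma$. The matrix is then triangular, with diagonal entries $\alpha!$.
\end{proof}

The \textbf{Wronskian algebra} $W=\bigoplus W_{a,b}$ is the smallest bigraded $\C$-algebra of forms which contains $L$ in bidegree $(1,0)$ and is closed under Wronskians. By Lemma \ref{properties}, its elements are regular at every divisorial valuation. In particular each $W_{a,b}$ is finite dimensional.

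\begin{theorem}\label{generation}
Let $0\le v<\vol(\F)$ and $\varepsilon>0$. There is $(a,b)$ with $b\ge1$, $a\le\varepsilon b$ and $\deg W_{a,b}>vb^n$.
\end{theorem}

\begin{proof}
By Proposition \ref{approximation} there is a space $V$ of some type $(a_1,b_1)$, regular at every valuation, with $a_1<\varepsilon b_1$ and $\deg V>vb_1^n$. By quasi-compactness, finitely many frames suffice to verify \eqref{regular} for $V$ at all valuations. Let $\Pi\subset K$ be the product, over these frames $f$, of the spaces $\langle1,f_1,\dots,f_r\rangle$. For every valuation $\nu$ there are then $x\in L$, $p\in\Pi$ and a frame $f$ such that
\begin{equation}\label{local}
V\subset\OO_\nu\,x^{a_1}(\dd f)^{b_1},\qquad\OO_\nu\Pi=\OO_\nu\, p,\qquad pf_1,\dots,pf_r\in\Pi .
\end{equation}
Indeed, choose one of our frames $f\in\OO_\nu^r$ satisfying the first condition. Let $p$ be the product of $1$, from the factor belonging to $f$, with an element of minimal value from each of the other factors.

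Call a quadruple $(a,b,k,l)$ of non-negative integers \emph{admissible} if
$$
\tau\,\Pi^kV^l\subset\overline{W_{a,b}}\qquad\text{for some non-zero }\tau\in\omega^{b-lb_1}.
$$
In that case $\deg W_{a,b}\ge l^n\deg V$. Let $\mathcal C\subset\mathbb R^4$ be the closure of the set of positive multiples of admissible quadruples. It is enough to prove that $(a_1,b_1,0,1)\in\mathcal C$.

Clearing the denominators of $\Pi$ shows that some $(a_0,0,1,0)$ is admissible. We will prove that $\mathcal C$ is stable under the linear map
\begin{equation}\label{step}
(a,b,k,l)\longmapsto(a,b,k,l)+\frac{k}{(r+1)b_1}\,(a_1,b_1,0,1).
\end{equation}
Iterating this map on $(a_0,0,1,0)$ and rescaling then gives $(a_1,b_1,0,1)\in\mathcal C$.

Let $(a,b,k,l)$ be admissible, with $k\ge1$. The section ring $\bigoplus_j\overline{W_{a,b}^{\,j}}$ is a finite module over $\bigoplus_jW_{a,b}^{\,j}$. Each of its homogeneous generators is a rational function times a power of an element of $W_{a,b}$. Taking a common denominator of these functions, we find $a_2$ and a non-zero $c\in L^{a_2}$ such that $c\,\overline{W_{a,b}^{\,j}}\subset W_{ja+a_2,\,jb}$ for all $j$. In particular
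$$
c\,\tau^j\,\Pi^{jk}V^{jl}\subset W_{ja+a_2,\,jb}.
$$

Fix $j$, and let $B$ and $w=jkB/(r+1)$ be the numbers attached to Wronskians of order $jk$. Given a valuation $\nu$, take $x,p,f$ as in \eqref{local}, and let $s\in V$ generate $\OO_\nu V$. Put $\sigma=c\,\tau^jp^{jk}s^{jl}$. By \eqref{local}, the forms $\sigma f^\alpha$ with $|\alpha|\le jk$ lie in $W_{ja+a_2,\,jb}$. So Lemma \ref{properties} gives
$$
\rho=x^{a_1w}\big(\sigma^B(\dd f)^w\big)^{b_1}\in W_{a',b'},\qquad a'=Bb_1(ja+a_2)+a_1w,\quad b'=b_1(Bjb+w).
$$
By \eqref{local} again, $\sigma^{Bb_1}s^w\in\OO_\nu\,\rho$. The form $\sigma^{Bb_1}s^w$ generates the $\OO_\nu$-module spanned by
$$
(c\,\tau^j)^{Bb_1}\,\Pi^{k'}V^{l'},\qquad k'=jkBb_1,\quad l'=jlBb_1+w .
$$
This space does not depend on $\nu$, so it is contained in $\overline{W_{a',b'}}$. Thus $(a',b',k',l')$ is admissible. After division by $jBb_1$, it differs from the right side of \eqref{step} by $(a_2/j,0,0,0)$. Letting $j\to\infty$ completes the proof.
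\end{proof}

\section{Main Results}\label{Main}

A \textbf{family of foliations} consists of a smooth quasi-projective morphism $\XX\to T$ of relative dimension $n$, where $T$ is a complex algebraic variety, possibly reducible, and an involutive subbundle of rank $r$ of $T_{\XX/T}$. The morphism need not be proper, so the singularities of the varieties and of the foliations have simply been removed. We write $\vol(\F_t)$ for the sum of the volumes of the foliations induced on the components of the fiber $\XX_t$. Thus reducible degenerations are allowed.

\begin{theorem}\label{semicontinuity}
For every family of foliations and every real number $v$, the set $\{t\in T\,;\,\vol(\F_t)>v\}$ is Zariski open.
\end{theorem}

\begin{proof}
We may assume $v\ge0$. Let $0\in T$ be a point with $\vol(\F_0)>v$. We may replace $T$ by an affine neighborhood of $0$, and $\XX$ by an open subset meeting every component of $\XX_0$. This keeps $\vol(\F_0)$ and does not increase the other volumes. So we may assume that $\XX$ is affine and that the subbundle has a basis $\xi_1,\dots,\xi_r$.

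Choose a finite dimensional space $L\subset\OO(\XX)$ which contains $1$ and generates the $\C$-algebra $\OO(\XX)$. Its restriction to a component $Z$ of a fiber generates $\C(Z)$. It therefore defines a class $H$ and a Wronskian algebra $W(Z)$. There is an integer $d$ which bounds the number of components of every fiber, as well as the numbers $H^n$ and $K_{\F}H^{n-1}$ for every $Z$. This follows by Noetherian induction on $T$, from a resolution of the closure of $\XX$ and generic smoothness.

With the basis $\xi_i$ and with $\tau=\theta^b$, formula \eqref{Wronskian} is an operation on regular functions on $\XX$. It commutes with restriction to fibers. So $L$ generates a bigraded algebra $W(\XX)$ of regular functions, whose restriction to each $Z$ is exactly $W(Z)$.

Let $Z_1,\dots,Z_p$ be the components of $\XX_0$ on which the foliation is of general type. Choose numbers $v_i\ge0$, smaller than the corresponding volumes, with $\sum v_i>v$. Then choose $0<\varepsilon<1$ with
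$$
\sum v_i-dn(2d)^{n}\varepsilon>v .
$$
By Theorem \ref{generation}, for each $i$ there is $(a,b)$ with $a\le\varepsilon b$ and $\deg W_{a,b}(Z_i)>v_ib^n$. Taking powers and multiplying by $1\in L$, we may use the same $(a,b)$ for all $i$. Put $N=\sum_i\deg W_{a,b}(Z_i)$.

Take general elements $\sigma_0,\dots,\sigma_n$ of a finite dimensional subspace of $W_{a,b}(\XX)$ which maps onto every $W_{a,b}(Z_i)$. Let $\Sigma\subset\XX$ be the locus where $\sigma_1=\dots=\sigma_n=0$, where $\sigma_0\ne0$, and where the relative differentials of $\sigma_1,\dots,\sigma_n$ are independent. Then $\Sigma\to T$ is \'etale. By Bertini's theorem, its fiber over $0$ has at least $N$ points. The scheme of $N$-tuples of distinct points in a fiber of $\Sigma$ is also \'etale over $T$. Its image is therefore a Zariski open neighborhood $T'$ of $0$.

Let $t\in T'$. The points of $\Sigma$ on a component $Z$ of $\XX_t$ are simple common zeros of $n$ elements of $W_{a,b}(Z)$, outside the base locus. There are at most $\deg W_{a,b}(Z)$ of them. Hence
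$$
\sum_{Z\subset\XX_t}\deg W_{a,b}(Z)\ge N>b^n\sum v_i .
$$
Whatever the singularities of the foliation on $Z$ may be, $W_{a,b}(Z)$ is regular at every divisorial valuation. Lemma \ref{untwist}, applied to each $Z$, now gives
\[
\vol(\F_t)\ge\sum v_i-dn(2d)^{n}\varepsilon>v .\qedhere
\]
\end{proof}

Taking $v=0$, we see that the foliations of general type form a Zariski open subset of the space of foliations of given rank and degree on $\PP^n$. For $r=n$ the theorem recovers the lower semicontinuity of the canonical volume in degenerations, which follows from \cite{Ta}.

Let $\BB(n,d)$ be the class of foliations birational to a foliation $\F$ on a normal projective $n$-fold carrying a very ample divisor $H$ with
$$
H^n\le d\qquad\text{and}\qquad K_{\F}H^{n-1}\le d .
$$
A set of foliations is \textbf{birationally bounded} if it lies in some $\BB(n,d)$. The following remark will be used twice.

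\begin{remark}\label{families}
Let $X\subset\PP^N$ be the image of the map defined by $L$, and let $J$ be the span of the Wronskians of order one of elements of $L$. It has type $(r+1,1)$. It defines the Gauss map of $\F$, which sends a general point to the tangent $r$-plane of its leaf, in Pl\"ucker coordinates. So $LJ$ maps $X$ birationally onto the graph $\Gamma$ of the Gauss map, and $\Gamma$ determines $(X,\F)$.

Suppose that $\deg(LJ)$ is bounded. Then $\deg X$ and $N$ are bounded, and $\Gamma$ varies in finitely many Chow varieties. To be the graph of the Gauss map of a foliation is a constructible condition on a cycle. Stratifying, and removing the singular loci, we obtain finitely many families of foliations with irreducible fibers, which contain every such $\F$ up to birational equivalence.

This applies to $\BB(n,d)$. Indeed, $M_J$ is a subsheaf of $(r+1)H+K_{\F}$, so \eqref{Siu} gives $\deg(LJ)=(H+M_J)^n\le((r+3)d)^n$.
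\end{remark}

\begin{corollary}\label{dcc}
Fix positive integers $n$, $d$ and $m$. In each of the following classes the set of volumes satisfies the DCC, and so the non-zero volumes are bounded away from zero:
\begin{enumerate}
\item the foliations in $\BB(n,d)$;
\item the foliations on $n$-folds for which $R_m$ defines a birational map.
\end{enumerate}
\end{corollary}

\begin{proof}
In one family, a strictly decreasing sequence of volumes $v_1>v_2>\cdots$ would give a strictly decreasing sequence of sets $\{t\,;\,\vol(\F_t)\le v_i\}$. These are closed by Theorem \ref{semicontinuity}, and $T$ is Noetherian, so there is no such sequence. With Remark \ref{families} this proves (1).

For (2) we may assume that the volumes are at most some number $v$. Take a non-zero $s\in R_m$ and put $L=R_m/s$. By Lemma \ref{properties}, $s^{r+2}LJ\subset R_{(r+2)m+1}$. Lemma \ref{untwist} with $a=0$ then gives $\deg(LJ)\le((r+2)m+1)^nv$. So Remark \ref{families} applies again.
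\end{proof}

We can now bound the automorphism group.

\begin{theorem}\label{bound}
There is a function $f$ such that every foliation of general type $\F\in\BB(n,d)$, of any rank and with arbitrary singularities, satisfies
$$
|\Bir(\F)|\le f(n,d).
$$
\end{theorem}

\begin{proof}
Let $(X,H)$ be as in the definition of $\BB(n,d)$, and let $L$ correspond to $|H|$. By Corollary \ref{dcc} there is $v_0=v_0(n,d)>0$ with $\vol(\F)>v_0$. By \eqref{Fujita} there is $m$, depending on $\F$, such that $M=M_{R_m}$ satisfies $M^n>v_0m^n$. Lemma \ref{untwist} gives $MH^{n-1}\le md$. So by \eqref{Siu},
\begin{equation}\label{big}
M-\varepsilon mH\ \text{ is big},\qquad\text{where }\ \varepsilon=\frac{v_0}{nd^{\,n}} .
\end{equation}

Let $g\in\Bir(\F)$, and work on a model where $R_m$, $L$ and $g^*L$ are free. Since $g^*R_m=R_m$, the class $M-\varepsilon m\,g^*H$ is big too. Intersecting with $H^{n-1}$, we get $g^*H\cdot H^{n-1}\le d/\varepsilon$. By \eqref{Siu}, the graph of $g$ in $X\times X$ has degree
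$$
(H+g^*H)^n\le(d+d/\varepsilon)^n .
$$

Let $\Gamma$ vary as in Remark \ref{families}. Consider the pairs $(\Gamma,Z)$, where $Z$ is a cycle of degree at most $(d+d/\varepsilon)^n$ which is the graph of a birational map preserving the foliation determined by $\Gamma$. They form a constructible subset of a finite union of products of Chow varieties. The finite fibers of its projection to the first factor have bounded cardinality. For our $\F$ the fiber is $\Bir(\F)$, and it is finite by Proposition \ref{finite}.
\end{proof}

\begin{corollary}\label{projective}
For all $n$ and $d$ there is a constant $C$ with the following property. If $\F$ is a foliation of general type and of degree $d$ on $\PP^n$, then $|\Bir(\F)|\le C$. If moreover the leaves of $\F$ are algebraic, then the closure of a general leaf has degree at most $C\vol(K_Z)$, where $Z$ is a resolution of that closure.
\end{corollary}

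\begin{proof}
We have $K_{\F}=\OO(d-r)$, so Theorem \ref{bound} applies. For the second assertion, choose a model on which $L$ and $R_m$ are free and $\F$ is a fibration, with general fiber $Z$. There $M$ is a subsheaf of $mK_{\F}$, and $K_{\F}|_Z=K_Z$. By \eqref{big}, the class $K_Z-\varepsilon H|_Z$ is big. Hence $H^rZ\le\varepsilon^{-r}\vol(K_Z)$.
\end{proof}

The second assertion is a form of the Poincar\'e problem in arbitrary dimension. Compare \cite{P2,SS} for surfaces. The next corollary uses the invariants of \cite{CF}.

\begin{corollary}
Let $\F$ be a foliation with canonical singularities and ample canonical bundle on a smooth projective $n$-fold $X$. Then $|\Bir(\F)|$ is bounded by a function of $n$, $K_{\F}^n$ and $K_{\F}^{n-1}K_X$.
\end{corollary}

\begin{proof}
The foliation is of general type. By the theorem of J. Koll\'ar and T. Matsusaka \cite{KM}, $H=lK_{\F}$ is very ample for some $l$ depending only on these three numbers. Apply Theorem \ref{bound}.
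\end{proof}

\begin{remark}
By Corollary \ref{dcc}, the DCC holds in any class of foliations for which effective birationality holds. For example, C. Birkar proves in \cite[Theorem 1.1]{Bi} the following. If $N$ is a nef and big integral divisor on a projective $\epsilon$-lc $n$-fold and $N-K_X$ is pseudo-effective, then $|mN|$ is birational for some $m=m(n,\epsilon)$. Fix a positive integer $\lambda$ and take $N=\lambda K_{\F}$. We obtain the DCC for the volumes of canonical foliations on such varieties with $K_{\F}$ nef and big and $\lambda K_{\F}-K_X$ pseudo-effective.

Effective birationality fails for foliations in general \cite{Lu}. So our results do not decide whether the volumes of all foliations of general type of a given dimension are bounded away from zero, nor whether $|\Bir(\F)|\le c_n\vol(\F)$.
\end{remark}

\end{document}
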